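# Certifying recognition of proper circular-arc graphs under arbitrary updates in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known dynamic recognition algorithms for proper circular-arc graphs require the graph to stay in the class, and they certify a rejected update only when it is a vertex insertion. We remove both restrictions. We give a randomized data structure that maintains whether an *arbitrary* graph is a proper circular-arc graph, or a proper interval graph, in polylogarithmic amortized time per changed edge or vertex. It provides a representation when the answer is yes. When the answer is no, it lists a minimal forbidden induced subgraph in polylogarithmic time per vertex. We also prove an $\Omega(\log n)$ lower bound, which shows that the earlier algorithms are optimal in their setting.

## 1. Introduction

A *proper circular-arc (PCA) graph* is the intersection graph of arcs of a circle, none of which properly contains another. *Proper interval graphs* are defined in the same way on a line. An *obstruction* is a minimal non-PCA induced subgraph.

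Dynamic recognition has two versions. In the *restricted* version, an update that would leave the class is rejected. In the *unrestricted* version, every update is performed, and the algorithm reports whether the current graph is in the class. The graph may then stay far from the class for a long time and return with an unrelated representation.

### Previous results

Static recognition of PCA graphs takes linear time [4]. The table lists the best dynamic bounds we know. Here $d$ is the degree of the updated vertex, and $\tilde O$ hides factors polylogarithmic in $n$.

| Source | Class | Version | Edge update | Vertex update | Forbidden subgraph |
|---|---|---|---|---|---|
| Hell, Shamir, Sharan [7] | proper interval | restricted | $O(\log n)$ | $O(d+\log n)$ | no |
| Soulignac [12] | both | restricted | $O(\log n)$ | $O(d+\log n)$ | no |
| Soulignac [13] | both | restricted | not supported | $O(d+\log n)$ | yes |
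| **This paper** | both | **unrestricted** | $\tilde O(1)$ | $\tilde O(d+1)$ | **yes** |

Negative certificates for edge updates are left open in [13]. Simulating an edge update by vertex updates costs time proportional to a degree, which can be $\Theta(n)$. The lower bound proved in [7] and quoted in [13] is $\Omega(\log n/\log\log n)$.

Unrestricted recognition in polylogarithmic time is known for some other classes, such as planar graphs [8] and split graphs (see [10]). For the two classes considered here, we know of no earlier $o(n)$ bound.

### New results

Vertices have names in $\{1,\dots,n\}$, and the graph $G=(V,E)$ is initially empty. *Twins* are vertices with the same closed neighborhood $N[\cdot]$. A circular order of $V$ is an *umbrella order* if, for every edge $uv$, one of the two arcs with ends $u$ and $v$ is a clique. A graph is PCA exactly when it has such an order.

**Theorem 1.** Fix a constant $\gamma$. There is a randomized data structure, initialized in $\tilde O(n)$ time, with the following properties on every fixed sequence of at most $n^\gamma$ arbitrary insertions and deletions of edges and vertices.

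1. After each update it reports whether $G$ is PCA. The expected amortized time is $\tilde O(1)$ per edge update and $\tilde O(d+1)$ per vertex update.
2. If $G$ is not PCA, it lists on request the vertices of an obstruction $F$ in $\tilde O(|V(F)|)$ time.
3. If $G$ is PCA, it holds an umbrella order in which twins are consecutive. Given $v$, it returns in $\tilde O(1)$ time the twin classes next to that of $v$ and, if $N[v]\ne V$, the two extreme classes of the arc $N[v]$. It outputs a proper circular-arc model on request in $\tilde O(|V|)$ time.

With probability at least $1-n^{-\gamma}$, all outputs are correct. The same holds for proper interval graphs, with proper interval models and minimal non-proper-interval subgraphs.

The updates may depend on earlier yes/no answers, because the correct answers do not depend on the random choices. So we can perform an edge update, extract an obstruction if the answer is no, and undo the update. This answers the question of [13] with a randomized polylogarithmic bound.

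The greater generality has a price: randomization, amortization, and a large power of $\log n$ that we have not optimized. For restricted vertex updates, [13] remains faster. It also offers a query for the Helly property, which we do not treat. Its running time cannot be improved:

**Theorem 2.** In the cell-probe model with $O(\log n)$-bit cells, dynamic recognition of PCA graphs or of proper interval graphs needs $\Omega(\log n)$ amortized time per update. This holds even in the restricted version and with error probability $n^{-\Omega(1)}$. It holds for edge updates alone, and for vertex updates of degree at most 2 alone.

Theorem 2 is a short consequence of a theorem of Pătraşcu and Demaine [11]. The main contribution is Theorem 1.

### Method

We partition $V$ into clusters and sort each cluster. Either we find a constant-size obstruction, or we obtain an induced subgraph, the *kernel*, that is PCA exactly when $G$ is. The kernel changes slowly, and either it or its complement has polylogarithmic maximum degree.

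We use three known tools: min-wise hashing [2], linear sketches of neighborhoods [1, 9], and the postponement of work while the answer is known to be no [6, 10]. Our vertex list plays the role of an order of low crossing number; see [5] for a static construction of such orders by sampling. The algorithm of [13] handles the kernels of small degree.

## 2. Preliminaries

A *class* is a maximal set of twins. A vertex *distinguishes* $a$ from $b$ if it lies in $N[a]\triangle N[b]$. Put $h(a,b)=|N[a]\triangle N[b]|$. We say that $b$ is *between* $a$ and $c$ if
$$N[a]\cap N[c]\subseteq N[b]\subseteq N[a]\cup N[c].$$
Equivalently, $h(a,b)+h(b,c)=h(a,c)$.

A sequence of vertices is a *line* if each term is between every earlier term and every later term. Each of the following conditions is equivalent to this:

- every set $N[x]$ meets the sequence in a prefix or a suffix;
- the distances $h$ of consecutive terms add up to the distance of the first and last terms.

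Pairwise non-twin vertices can be arranged as a line in at most one way, up to reversal. Indeed, the ends are the unique farthest pair, and the others are sorted by distance from an end.

In a circular order, $[a,b]$ is the clockwise arc from $a$ to $b$. Umbrella orders are a standard description of PCA graphs (compare [3, 4]). Sorting the arcs of a proper model by starting point gives an umbrella order. Conversely, take an umbrella order of a non-complete graph, and let $[v,r(v)]$ be the longest clique arc starting at $v$. Extend each such arc slightly beyond $r(v)$, extending shorter arcs more. This gives a proper model.

Umbrella orders are preserved by deleting a vertex, and by inserting a twin next to a vertex.

**Lemma 3.** In an umbrella order, every $N[v]$ is an arc. Every set $N[x]\setminus N[y]$ is an arc and, read along that arc, a line.

*Proof.* The set $N[v]$ is a union of clique arcs containing $v$, so it is an arc.

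Cut the circle at $y$ to obtain a linear order of $V\setminus\{y\}$. Let $a<b<c$ with $a,c\in N[x]\setminus N[y]$. It suffices to show that $b$ is between $a$ and $c$.

Let $w\in N[a]\cap N[c]$. Some clique arc contains $w$ and $a$, and some clique arc contains $w$ and $c$. Neither contains $y$, so together they cover $[a,c]$. Hence $w\in N[b]$. Taking $w=x$ also shows that $[a,c]\subseteq N[a]\cup N[c]$.

Finally, let $w\in N[b]$ lie outside $[a,c]$. A clique arc containing $b$ and $w$ contains $a$ or $c$. Hence $w\in N[a]\cup N[c]$. ∎

Besides polynomial-time static recognition, we use four results. Here $+$ denotes disjoint union.

**(A)** (Tucker [15].) The minimal non-PCA graphs are $C_k+K_1$ for $k\ge4$, $\overline{C_{2k}}$ for $k\ge3$, $\overline{C_{2k+1}+K_1}$ for $k\ge1$, and six graphs on at most seven vertices whose complements are connected.

**(B)** (Tucker [14].) If a graph has a circular order in which every closed neighborhood is an arc, and its complement is not bipartite, then it is PCA.

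**(C)** (Soulignac [13].) A PCA graph can be maintained deterministically under vertex updates in $O(d+\log n)$ time. The structure stores linked lists of classes whose concatenation is an umbrella order, traversable in $O(\log n)$ time per step. An insertion that would leave the class is rejected with an obstruction $F$, which can be listed in $O(|E(F)|)$ time.

**(D)** (Pătraşcu and Demaine [11].) With $O(\log n)$-bit cells, dynamic connectivity needs $\Omega(\log n)$ amortized time per operation. This holds even for disjoint unions of paths and with error probability $n^{-\Omega(1)}$.

## 3. The kernel lemma

A partition of $V$ into sequences, called *clusters*, is *good* if:

- **(P1)** every cluster is a line;
- **(P2)** a vertex between two (possibly equal) members of a cluster belongs to that cluster;
- **(P3)** every cluster is a single class or is contained in some set $N[x]\setminus N[y]$.

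Each cluster is then a sequence of whole classes. An *end vertex* is a member of the first or last class of a cluster.

A *kernel* is a set $W=\bigcup_C W_C$, where for each cluster $C$ the set $W_C$ consists of the following vertices.

- **(K1)** A set $R_C\subseteq C$ with at most one vertex from each class. It represents the first and last classes of $C$. It also represents every two consecutive classes of $C$ that some end vertex distinguishes.
- **(K2)** For every two consecutive members of $R_C$, one vertex of $G$ that distinguishes them.

Put $R=\bigcup_C R_C$.

**Lemma 4.** Let $W$ be a kernel of a good partition. Then $G$ is PCA if and only if $G[W]$ is PCA.

More precisely, restrict any umbrella order of $G[W]$ to $R$. Each $R_C$ is then an arc, ordered as in $C$ or in reverse. Replacing each $R_C$ by $C$, in the same direction, gives an umbrella order of $G$.

*Proof.* Induced subgraphs of PCA graphs are PCA, so it suffices to prove the second paragraph.

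*Step 1: for every vertex $x$ there is $x'\in R$ such that no end vertex distinguishes $x$ from $x'$.* In the cluster of $x$, take the last represented class at or before the class of $x$. Let $x'$ be its representative. An end vertex distinguishing $x$ from $x'$ would distinguish two consecutive classes in this range. By (K1), the later one would be represented, which contradicts the choice of $x'$.

By (P1), it follows that the vertices $x,y$ in (P3) can be chosen in $R$.

*Step 2: the sets $R_C$ are arcs.* Fix an umbrella order of $G[W]$. Let $R_C=(r_1,\dots,r_k)$ with $k\ge2$, and choose $x,y\in R$ as in (P3). By Lemma 3, $(N[x]\setminus N[y])\cap W$ is an arc and a line of $G[W]$. By (P1) and (K2), $R_C$ is also a line of $G[W]$, and it has no twins there. So $R_C$ appears along this arc in its own order or in reverse.

Let $I_C$ be the sub-arc with ends $r_1$ and $r_k$. If $k=1$, put $I_C=\{r_1\}$. Every vertex of $I_C$ is between $r_1$ and $r_k$ in $G[W]$.

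Let $e\in W$ be an end vertex of another cluster. By (P2), some vertex distinguishes $e$ from both $r_1$ and $r_k$. By Step 1, some vertex of $R$ does so too. Hence $e\notin I_C$. Thus no arc $I_C$ contains an end of another such arc, and these arcs are pairwise disjoint.

*Step 3: the expanded order is an umbrella order.* Extend $R$ to a set $V'$ with exactly one vertex from each class. Twins can be added at the end, so we work in $V'$. We add the vertices of $V'\setminus R$ one at a time.

Suppose that the expanded order is an umbrella order on $U$, where $R\subseteq U\subset V'$. Let $b\in V'\setminus U$ lie in cluster $C$. Its predecessor $a$ and successor $c$ in $U$ belong to $C$, and $b$ is between them. Arcs below are arcs of $U$.

If an end vertex distinguished $a$ from $c$, then by (K1) the set $U$ would represent two consecutive classes in the range from $a$ to $c$. It does not. Therefore:

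$(*)$ No end vertex distinguishes any two of $a,b,c$.

A clique arc that contains $a$ and $c$ remains a clique when $b$ is added. So only edges $bv$ with $v\in U$ need checking.

We have $v\in N[a]\cup N[c]$. If $v\in N[c]$, then either $[c,v]$ is a clique, or $v\neq c$ and $[v,c]\supseteq[v,a]$ is a clique. The case $v\in N[a]$ is symmetric. Thus $[c,v]$ or $[v,a]$ is a clique. By reflection, assume that $A=[c,v]$ is a clique.

If $A\subseteq N[b]$, we are done. Suppose instead that $w\in A\setminus N[b]$. Since $w\in N[c]$, we have $w\notin N[a]$. In particular, $a\notin A$.

We claim that $v\notin N[a]$. Otherwise $[v,a]$ is a clique, because $[a,v]$ contains the non-adjacent pair $a,w$. Then $U=[c,v]\cup[v,a]\subseteq N[c]\cup N[a]$. This is impossible, because the vertex $y\in R$ of (P3) lies in neither set.

The arc $N[a]\cap U$ avoids $w$ and $v$, and $a\notin[w,v]$. So it avoids all of $[w,v]$. Every vertex of $[w,v]$ therefore distinguishes $a$ from $c$, and by $(*)$ none is an end vertex. Hence $[w,v]$ lies inside one cluster $D$, which we read clockwise.

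Since $D$ is a line, $w\notin N[b]$ and $v\in N[b]$, no vertex of $D$ before $w$ lies in $N[b]$. Let $f\in R$ be the first vertex of $D\cap V'$. Then $f\notin N[b]$, so $f\notin N[c]$ by $(*)$, and so $f\notin A$.

The arc $A$ starts at $c$, contains $w$ and avoids $f$. Hence $c$ lies in $D$, after $f$ and not after $w$. But then $b$ is a vertex of $D$ before $w$, and $b\in N[b]$. This is a contradiction. ∎

## 4. Graphs of small degree or small co-degree

**Lemma 5.** Let $\Delta\ge2$, and let $H$ undergo arbitrary vertex insertions and deletions. Assume one of the following.

- *Sparse case:* $H$ always has maximum degree at most $\Delta$, and a new vertex comes with its neighbors.
- *Dense case:* $\overline H$ always has maximum degree at most $\Delta$, and a new vertex comes with its non-neighbors.

Then one can maintain deterministically whether $H$ is PCA, in amortized time $\mu=(\Delta\log n)^{O(1)}$ per update. If it is, one can walk along an umbrella order from any vertex in time $\mu$ per step. If it is not, one can list an obstruction $F$ in time $\mu|V(F)|$.

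*Proof of the sparse case.* Keep some vertices in the structure (C) and the others in a waiting list. A new vertex joins the list. A deleted vertex is removed from wherever it is. After each update, insert waiting vertices into (C) until the list is empty or an insertion is rejected. Each vertex is inserted successfully at most once, and each update causes at most one rejection.

*Proof of the dense case.* Keep only the least-named vertex of each class. An update changes the non-neighborhoods of at most $\Delta+1$ vertices, so it causes $O(\Delta)$ updates of the reduced graph. We may thus assume that $H$ has no twins whenever an answer is required.

Put $J=\overline H$, and let $Z(v)$ be the set of neighbors of $v$ in $J$. If $|V(H)|\le\Delta^8$, we answer with a static algorithm. Assume from now on that $H$ is larger.

**Local tests.** For each $v$, test whether the subgraph of $H$ induced by the radius-6 ball of $J$ around $v$, with a universal vertex added, is PCA. An update affects $\Delta^{O(1)}$ tests.

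Suppose a test fails. Any vertex outside the radius-7 ball can serve as the universal vertex, and such a vertex exists. This gives a non-PCA induced subgraph of size $\Delta^{O(1)}$, which we shrink to an obstruction.

Assume now that all tests pass. Then the complement of an obstruction cannot be a connected graph of diameter at most 6. So (A) gives:

**(L0)** Every obstruction in $H$, or in $H$ with a universal vertex added, contains an induced cycle of $J$ whose length is not 4.

**Links.** Two distinct vertices are *linked* if they have a common non-neighbor in $H$ and no third vertex is between them. Let $L$ be the graph of links. Links are determined by balls of constant radius in $J$, so an update changes $\Delta^{O(1)}$ of them. We store the links whose two ends have $L$-degree at most 2 as paths and cycles, in balanced trees that support splitting, concatenation and reversal.

**(L1)** *Each nonempty $Z(y)$ induces a connected subgraph of $L$.*

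Let $a,c\in Z(y)$ be distinct and not linked. Then a third vertex $b$ is between them, and $b\in Z(y)$. As there are no twins, $h(a,b)$ and $h(b,c)$ are smaller than $h(a,c)$. Induction on $h$ proves (L1).

Consequently, two vertices lie in the same component of $L$ exactly when an even walk of $J$ joins them. So each component of $L$ is a non-bipartite component of $J$ or one side of a bipartite component.

**(L2)** *Let $ab$ be a link, and let $B$ contain the radius-3 ball of $J$ around $a$. Let $H'$ be $H[B]$, possibly with a universal vertex added. If $N_{H'}[a]\cap N_{H'}[b]\ne\emptyset$, then $a$ and $b$ are consecutive in every umbrella order of $H'$.*

Take $y\in Z(a)\cap Z(b)$. If $a$ and $b$ are not consecutive, Lemma 3 gives a third vertex $c$ between them in $H'$. Then $c\in Z(y)$, so $Z(a),Z(b),Z(c)\subseteq B$. Hence $c$ is between $a$ and $b$ in $H$, a contradiction.

By the local tests and (L2), $L$ has maximum degree at most 2.

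**(L3)** *Let $x_0,\dots,x_{k-1}$ be an induced cycle of $J$ with $k\ne4$. The component $P$ of $L$ containing $x_0$ is a cycle of length at most $k\Delta$.*

It suffices to show that $P$ is a cycle and that each of its edges lies within some $Z(x_i)$. Suppose not. Then $P$ is a path, or becomes one when an uncovered edge is deleted. By (L1), each $Z(x_i)$ that meets $P$ is a subpath.

Let $x_i$ be the first vertex of the induced cycle on this path. The only vertices of that cycle in $Z(x_{i+1})$ are $x_i$ and $x_{i+2}$. So $x_{i+2}$ is the second one on the path. The same holds for $x_{i-2}$. Hence $k$ divides 4, a contradiction.

There are now three cases.

*Case 1: $L$ has no cycle.* By (L3) and (L0), $J$ is bipartite and $H$ is PCA, even with a universal vertex added. We construct an umbrella order.

The sides $P,Q$ of a nontrivial component of $J$ are paths of $L$. Apply (L2) to $H[P\cup Q]$ with a universal vertex added, and then delete that vertex. This shows that, for suitable directions of the paths, $PQ$ is an umbrella order of $H[P\cup Q]$.

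By (L1), for $p\in P$ the set $Z(p)$ is an interval of $Q$, say from $\alpha(p)$ to $\beta(p)$. The function $\alpha$ is nondecreasing. Indeed, suppose $p<p'$ and $q=\alpha(p')<\alpha(p)$. Then $pq$ is an edge of $H$. However, $[p,q]$ contains the non-adjacent pair $p',q$, and $[q,p]$ contains the non-adjacent pair $\alpha(p),p$. By symmetry, $\beta$ is also nondecreasing.

Hence the first vertices of $P$ and $Q$ are adjacent in $J$, and so are the last ones. This test identifies the direction of $Q$, given that of $P$. If both directions pass, both ends of $P$ have $Z=Q$, and the absence of twins gives $|P|=|Q|=1$.

List the directed pairs as $(P_1,Q_1),\dots,(P_t,Q_t)$, and take the order
$$P_1\cdots P_t\;u\;Q_1\cdots Q_t,$$
where $u$ is the universal vertex of $H$, if there is one. Each half, together with $u$, is a clique. The functions $\alpha,\beta$ remain nondecreasing. For an edge $pq$ across the halves, $[p,q]$ is a clique if $q<\alpha(p)$, and $[q,p]$ is a clique if $q>\beta(p)$. So this is an umbrella order.

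When an update affects a path, we remove its pair from the list. Whenever Case 1 holds, we pair and list the unlisted paths. This takes amortized time $\mu$.

*Case 2: $L$ is a cycle through all vertices.* Then $J$ is not bipartite. By (L1), every $N_H[v]$ is an arc of $L$. So $H$ is PCA by (B). Any two closed neighborhoods intersect, because $|V(H)|>2\Delta$. By (L2), $L$ is an umbrella order.

*Case 3: $L$ has a cycle $P$ that misses a vertex.* Let $B$ be the component of $J$ containing $P$, together with one further vertex if there is one. Then $P\ne B$, and any two closed neighborhoods of $H[B]$ intersect. By (L2), every edge of $P$ would be a consecutive pair in an umbrella order of $H[B]$. This is impossible, so $H[B]$ is not PCA.

To list an obstruction, load $H[B]$ into a fresh copy of the decision structure just described. Delete each vertex in turn, and put it back if the graph becomes PCA. This leaves an obstruction $F$, in time $|B|(\Delta\log n)^{O(1)}$.

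By (L0), $F$ contains an induced cycle of $J$ whose length is not 4. This cycle meets $P$, since $P$ is the whole component or one of its sides. By (L3), $|P|\le\Delta|V(F)|$. Finally, $|B|\le(\Delta+1)|P|+1$, which gives the time bound. ∎

## 5. Clusters in an arbitrary graph

Sections 5 and 6 describe a structure that we call an *instance*. It receives a polynomially long sequence of pairs $(G,z)$, where $z\in V$ is the *anchor*. The sequence is independent of the random choices. Each pair is given by its difference from the previous one, called a *batch*.

A batch *touches* the vertices that it inserts or deletes, and the ends of the edges that it changes. If it changes $V$ or $z$, it also touches the closed neighborhood of the old anchor in the old graph, and that of the new anchor in the new graph. The *size* of a batch is one plus the number of changed edges and touched vertices.

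A *refutation* is a set of at most 18 vertices that induces a non-PCA graph. It can be shrunk to an obstruction in $\tilde O(1)$ time.

### 5.1 The partition

Give the names ranks $1,\dots,n$ by a uniformly random permutation. A vertex $v$ is on *side 0* if $v\notin N[z]$, and on *side 1* otherwise. Put
$$X_v=\begin{cases}N[v]&\text{on side 0,}\\ V\setminus N[v]&\text{on side 1.}\end{cases}$$
The *center* of $v$ is the element of $X_v$ of least rank. Vertices with the same side and center form a cluster. The vertices with $X_v=\emptyset$ are the universal vertices, and they form one more cluster. An untouched vertex keeps its neighborhood, its side and its set $X_v$, so it stays in its cluster.

Properties (P2) and (P3) always hold. For (P2), let $b$ be between members $a,c$ of a cluster. Then $b$ is on their side, and $X_a\cap X_c\subseteq X_b\subseteq X_a\cup X_c$. So $b$ has their center. For (P3), a cluster with center $w$ lies in $N[w]\setminus N[z]$ or in $N[z]\setminus N[w]$.

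For a suitable integer $\kappa=\Theta(\log n)$, the following holds with high probability after every batch:

**(E)** For all $v$ and $i$, if $X_v$ has no element of rank below $2^i$, then it has at most $\kappa$ elements of rank below $2^{i+1}$.

To see this, condition on $X_v$ having exactly $k>\kappa$ elements of rank below $2^{i+1}$. Their ranks form a uniform $k$-subset of the available ranks. All are at least $2^i$ with probability at most $(2/3)^k$. A union bound gives (E), which we assume from now on. Put
$$T=4\kappa\lceil\log_2(n+1)\rceil=O(\log^2n).$$

### 5.2 Sketches

We use a standard linear sketch of sets of names. Let $\delta=n^{-\Theta(T)}$ and $t=\Theta(\log(n/\delta))$, with sufficiently large constants. Give each name a random $t$-bit tag. For each $0\le i\le\lceil\log_2n\rceil+1$, choose $t$ independent random sets $S$, each containing every name independently with probability $2^{-i}$.

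The sketch of $Y$ has one cell for each $S$. The cell holds the XOR of the pairs (name, tag) over $Y\cap S$. The sketch of a symmetric difference is thus the XOR of the sketches.

To *decode* a sketch, return a name that appears in some cell with its own tag, or report "empty" if there is none. A cell with $|Y\cap S|\ne1$ passes this test with probability at most $2^{-t}$. If $Y\ne\emptyset$, then for a suitable $i$ each set $S$ isolates one element of $Y$ with constant probability. So decoding is correct for any fixed $Y$ with probability at least $1-\delta$.

Store $V$ and each $N[v]$ in balanced trees ordered by rank, with subtree sizes and sketches. Binary search on prefixes finds the center of a vertex in $\tilde O(1)$ time. It also finds the *first difference* of two vertices, that is, the vertex of least rank that distinguishes them, or shows that they are twins.

### 5.3 Sorting the clusters

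Each class receives an independent random priority when it is created. In a cluster with at least two classes, the two classes $p,q$ of least priority are the *pivots*. Let $s$ be their first difference. View sets as bit vectors in rank order, and sort the classes as follows.

1. First come the classes $a$ that agree with $p$ at $s$, in decreasing lexicographic order of $N[a]\triangle N[q]$.
2. Then come the other classes $a$, in increasing lexicographic order of $N[a]\triangle N[p]$.

This is a total order in every graph, and a comparison takes $\tilde O(1)$ time.

If the classes can be arranged as a line with $p$ before $q$, the rule produces that line. Indeed, the first group is then a prefix of the line. If $a$ precedes $b$ in this prefix, then $b$ is between $a$ and $q$. So $b$ agrees with $q$ at the first difference of $a$ and $b$, and the rule puts $a$ first. The second group is symmetric.

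Let $\sigma$ be the list of all vertices, sorted by side, then by center, then by this rule, with each class contiguous. Store $\sigma$ in a balanced tree that supports splitting and concatenation. The tree holds subtree sizes, sketches, and marks at the boundaries of classes and clusters. A *gap* is a pair of consecutive classes in a cluster.

To process a batch, remove the touched vertices from $\sigma$, update the neighborhoods, and insert the touched vertices that belong to the new graph. Whenever the pivots of a cluster change, sort that cluster again, moving each class as one piece.

The creation and destruction of classes do not depend on the priorities. So a class that is created or destroyed, in a cluster with $k$ classes including itself, is a pivot with probability at most $2/k$. Sorting takes $\tilde O(k)$ time. Hence the expected time, and the expected number of new gaps, are $\tilde O(1)$ per unit of batch size.

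### 5.4 Finding refutations

A cluster is *active for* $x$ if it has a member $v$ with $x\in X_v$. We call $v$ a *witness*.

**Lemma 6.** A refutation can be found in $\tilde O(1)$ time from either of the following:

(a) vertices $a,b,c$ that appear in this order in a cluster, and a vertex $x$ that distinguishes $b$ from both $a$ and $c$;

(b) a vertex $x$ and $T+1$ clusters active for $x$, with witnesses.

*Proof.* (a) The vertices $a,b,c$ lie in distinct classes, so the cluster has a center $w$. Let $A$ consist of $a,b,c$ and one vertex from each pivot class not yet represented. Let $S$ consist of $A$, the vertices $x,z,w$, and the first differences of all pairs in $A$. Then $|S|\le5+3+10=18$.

Suppose that $G[S]$ is PCA. By Lemma 3, applied with $w$ and $z$, the set $A$ can be arranged as a line of $G[S]$. The sorting rule inspects only first differences, so it orders $A$ in the same way in $G[S]$ as in $G$. Hence $b$ is between $a$ and $c$ in $G[S]$. This contradicts the choice of $x$.

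(b) By the choice of $T$, some $2\kappa+1$ witnesses are on the same side and have centers with ranks in the same range $[2^i,2^{i+1})$. These centers are distinct. Among these witnesses, pick the one, $v$, whose center has least rank. Discard all witnesses whose centers lie in $X_v$, including $v$. By (E), at most $\kappa$ are discarded, so we can pick three times.

We obtain $v_1,v_2,v_3$ with centers $w_1,w_2,w_3$ such that $w_j\in X_{v_k}$ exactly when $j=k$. In the subgraph induced by these vertices together with $x$ and $z$, no $v_j$ is between the other two. But all three lie in $N[x]\setminus N[z]$, or all three lie in $N[z]\setminus N[x]$. By Lemma 3, this subgraph is not PCA. ∎

A *switch* of a set $Y$ is a pair of consecutive vertices of $\sigma$, exactly one of which is in $Y$.

**Lemma 7.** There is a procedure $\mathrm{Scan}(x)$ that runs in $\tilde O(1)$ time and returns either a refutation or both of the following:

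- all switches of $N[x]$, at most $3T+1$ in number;
- all clusters active for $x$, at most $T$ in number.

*Proof.* We maintain a guess $Y$ for $N[x]$. The switches of $Y$ cut $\sigma$ into runs. The invariant is that $Y$ agrees with $N[x]$ at the first and last vertex of every run. In particular, every switch of $Y$ is a switch of $N[x]$.

If $N[x]$ has the same value at the two ends of $\sigma$, start with one run. Otherwise, find by binary search a switch from the first value to the last value, and start with two runs.

Decode the sketch of $Y\triangle N[x]$. If the set is empty, stop. Otherwise we obtain a vertex $y$, strictly inside a run, at which $Y$ is wrong. Binary searches between $y$ and the two ends of the run find an interval around $y$ such that $Y$ is wrong at both its ends and right immediately outside them. Flip $Y$ on this interval. This keeps the invariant and adds two switches. Repeat until $Y=N[x]$ or more than $3T+1$ switches are known.

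If two known switches lie inside one cluster, apply Lemma 6(a). Otherwise each cluster meets at most three known switches. Every switch, except possibly one between the two sides, contains a vertex $v$ with $x\in X_v$. So more than $3T+1$ switches give more than $T$ active clusters, and Lemma 6(b) applies.

In the remaining case we know $N[x]$. Walk through the clusters that meet $N[x]$ on side 0, and those that meet its complement on side 1. These are the active clusters. If $T+1$ are found, stop and apply Lemma 6(b). ∎

**Error probability.** Consider the run in which all decodings are correct. Its lists $\sigma$ do not depend on the randomness of the sketches. Every decoded set has one of two forms:

- a rank prefix of some $N[a]\triangle N[b]$;
- a set $N[x]\triangle Y$, where $Y$ has at most $3T+1$ switches in the current $\sigma$.

Over the whole run there are $n^{O(T)}$ such sets. By the choice of $\delta$, all of them decode correctly with high probability. This covers the adaptive choices made by Scan and by its callers.

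The total failure probability, including that of (E) and of ties among $O(\log n)$-bit priorities, can be made any inverse polynomial. Under a polynomial time limit per operation, failed runs contribute negligibly to the expected time.

## 6. Maintaining the kernel

Put $\Delta=3T(2T+1)(16T+3)$. The instance stores the sets $W_C$ and their union $W$, with reference counts. It also has two structures from Lemma 5, one sparse and one dense. Each holds an induced subgraph of $G$, and keeps a list of the differences between its vertex set and $W$.

A batch first updates $\sigma$ and deletes the touched vertices from both structures. It marks the new gaps as *unmeasured*. It marks each cluster that lost or received a touched vertex as *unchecked*. Data belonging to vanished gaps and clusters are discarded.

We then run the five steps below. **If a refutation is found, we answer no and stop. All unfinished work stays marked for the next batch.**

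**Step 1: measure the gaps.** For each unmeasured gap $(a,b)$, compute $h(a,b)$ with two Scans. Store it in the tree of $\sigma$, which maintains range sums. The value stays correct as long as the gap exists.

**Step 2: check the clusters.** For each unchecked cluster $C$, compare the sum of its gap lengths with the distance between its ends. They are equal exactly when $C$ is a line.

Suppose the sum is larger. Keep a range of classes, from $a$ to $c$, whose sum exceeds $h(a,c)$. Let $b$ be its middle class. If $h(a,b)+h(b,c)>h(a,c)$, the Scans of $a,b,c$ reveal a vertex that distinguishes $b$ from both $a$ and $c$. Then Lemma 6(a) applies. Otherwise one half of the range also has an excess, and we continue in that half. A single gap has no excess, so we find a refutation within $O(\log n)$ rounds.

If $C$ is a line, Scan its first and last vertices. Mark as *stale* the cluster $C$ and every cluster that contains one of the switches found. Then $C$ is checked.

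When this step is complete, the partition is good.

**Step 3: rebuild the stale sets $W_C$.** Let $c_1,c_2$ be the first and last vertices of a stale cluster $C$. If an end vertex $e$ distinguishes two members of $C$, it distinguishes $c_1$ from $c_2$. Then $X_e$ contains $c_1$ or $c_2$, so the cluster of $e$ is active for one of them.

Two Scans therefore give at most $4T$ candidate classes for $e$. Each distinguishes at most one pair of consecutive classes of $C$, which we find by binary search. We obtain $R_C$ satisfying (K1), with $|R_C|\le8T+2$. Adding first differences gives (K2), with $|W_C|\le16T+3$.

When this step is complete, $W$ is a kernel. To see this, note that each cluster $C$ is unchanged since $W_C$ was last built. Suppose another cluster has changed since then, and one of its current end vertices distinguishes two members of $C$. Then Step 2 would have marked $C$ stale when that cluster was checked.

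**Step 4: choose the mode.** If side 1 has at most $2T$ clusters, use *sparse mode*. Otherwise, if side 0 has at most $2T$ clusters, use *dense mode*.

If neither holds, choose $2T+1$ vertices from distinct clusters on each side. Consider chosen vertices $a$ on side 0 and $b$ on side 1. If they are adjacent, the cluster of $a$ is active for $b$. If not, the cluster of $b$ is active for $a$. There are $(2T+1)^2>T(4T+2)$ pairs, so some chosen vertex has more than $T$ active clusters. Scanning all chosen vertices gives a refutation.

**Step 5: update the structure of the current mode.** Write $\Gamma(x)=N[x]$ in sparse mode, and $\Gamma(x)=V\setminus N[x]$ in dense mode.

*Claim.* In $\tilde O(1)$ time we can either find a refutation, or list $\Gamma(x)\cap W$ and conclude that it has at most $\Delta$ elements.

*Proof.* Assume that the Scans used here return no refutation. The set $\Gamma(x)$ meets only clusters that are active for $x$ or lie on the side bounded in Step 4. There are at most $3T$ such clusters. Let $D$ be one of them.

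Suppose $u\in W_C\cap D$ with $C\ne D$. Then $u$ distinguishes two members of $C$, so $u\in X_v$ for some $v\in C$. Since $D$ is a line, $X_v$ contains the first or last vertex of $D$. So $C$ is active for one of these two vertices.

Hence $W\cap D$ is covered by at most $2T+1$ sets $W_C$, which two Scans identify. In total there are at most $\Delta$ candidates, and we test each for adjacency to $x$. ∎

First delete from the structure the vertices that have left $W$. Then insert the missing vertices of $W$ one at a time. Before inserting $x$, apply the claim to $x$ and to every vertex that it lists. This supplies the input of the insertion, and it guarantees that the degree bound of Lemma 5 is preserved.

The structure now holds $G[W]$. By Lemma 4, its answer is the answer for $G$.

**Running time.** Each gap, cluster or vertex handled in these steps takes $\tilde O(1)$ amortized time. It creates $\tilde O(1)$ items of work, all for later steps. At most one item per batch is abandoned because of a refutation. Step 4 takes $\tilde O(1)$ time per batch. With Section 5.3, this proves:

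**Proposition 8.** With high probability, an instance decides correctly after each batch whether $G$ is PCA. After initialization, its expected total time is $\tilde O(1)$ times the total size of the batches.

## 7. Proof of Theorem 1

**Update time.** Split a vertex update into $d$ edge updates and the insertion or deletion of an isolated vertex. Call these updates *elementary*. A batch that changes $V$ touches $N[z]$, so we must keep the degree of the anchor small.

Keep one instance for each $j=0,\dots,\lfloor\log_2n\rfloor$. After an elementary update that leaves $G$ nonempty, use only the instance $j$ with
$$2^j\le\min_v|N[v]|<2^{j+1}.$$
Give it, as one batch, the net change since it was last used. It keeps its anchor $z$ if $z$ still exists and $|N[z]|<2^{j+2}$. Otherwise its anchor becomes the least-named vertex of minimum degree. These choices are deterministic.

Each elementary update contributes $O(1)$ directly to at most one batch of each instance. A batch of instance $j$ touches fewer than $2^{j+3}$ further vertices, and only in two situations.

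- *The vertex set has changed since the instance was last used.* A vertex present at only one of these two times has $|N[v]|\ge2^j$ at that time. So at least $2^j$ elementary updates occurred in between.
- *The anchor has outgrown its bound.* Then at least $2^{j+1}$ edges were inserted at it since it was chosen.

Thus the total size of the batches of each instance is linear in the number of elementary updates. Proposition 8 gives part 1.

**Obstructions.** A negative answer comes from a refutation or from Lemma 5 applied to $G[W]$. An obstruction of $G[W]$ is an obstruction of $G$. Since $\Delta=\tilde O(1)$, part 2 follows.

**Representation.** We use the order given by Lemma 4. Within a cluster, we read it from $\sigma$. To pass from one cluster to the next, we walk along the umbrella order of $G[W]$ to the next vertex of $R$.

This walk has $O(\Delta)$ steps, because every $u\in W\setminus R$ is within $\Delta$ positions of $R$. Indeed, by (K2), $u$ has a neighbor $r$ and a non-neighbor $r'$ in the same set $R_C$.

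- In sparse mode, $u$ and $r$ lie in a clique arc, which has at most $\Delta+1$ vertices.
- In dense mode, the non-neighbors of $r'$ form an arc of at most $\Delta$ vertices. This arc contains $u$ and the vertex $y\in R$ of (P3).

For any $v$, the set $\Gamma(v)$ is a union of at most $3T$ prefixes and suffixes of clusters, which Scan finds. Testing the classes at and next to their borders gives the extreme classes of $N[v]$.

To output a model, walk around the order and compute $r(v)$ as in Section 2. Complete graphs are trivial. If $v$ is not universal, $r(v)$ is the clockwise end of $N[v]$. If $v$ is universal, $r(v)$ equals the value of $r$ at the successor of $v$. This proves part 3.

**Proper interval graphs.** Add a permanent isolated vertex $o$. The graph $G$ is a proper interval graph exactly when $G+o$ is PCA. Cutting the circle at $o$ gives the order and the model.

Let $F$ be an obstruction returned for $G+o$. If $|V(F)|\le\Delta+18$, then $F-o$ is not a proper interval graph, and we shrink it statically in $\tilde O(1)$ time.

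Otherwise $F$ lies in the kernel. By (P3), $o$ forms a cluster by itself, so $o\in W$. In dense mode this would force $|W|\le\Delta+1$. So the mode is sparse, and $F$ has maximum degree at most $\Delta$. By (A), $F=C_k+K_1$. Its cycle is a minimal non-proper-interval graph. ∎

## 8. Proof of Theorem 2

We reduce from (D). Maintain the given union of paths, together with one extra isolated vertex, in the recognition structure. Keep adjacency lists as well.

Consider a query asking whether $u$ and $v$ are connected. If their distance is at most 2, answer from the adjacency lists. Otherwise, try each way of deleting one edge at each of $u,v$ that has degree 2. There are at most four ways. In each trial, attempt to insert $uv$, and then undo all changes.

If $u$ and $v$ lie on different paths, every trial gives a union of paths, and every insertion is accepted. If they lie on the same path, one trial creates an induced $C_k+K_1$ with $k\ge4$. That insertion is rejected for both graph classes.

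So each connectivity operation costs $O(1)$ edge updates. Each edge update can also be simulated by deleting and reinserting an endpoint, whose degree is at most 2. The theorem follows from (D). ∎
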